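\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,stmaryrd,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setenumerate[1]{label=(\arabic*)}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Lb}{\mathbb{L}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\id}{\mathrm{id}}

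\begin{document}

\title{A short proof of the existence of Bousfield localizations of accessible weak model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henry proved that accessible weak model categories have left and right Bousfield localizations, and that the localizations of an accessible or combinatorial Quillen model category, proper or not, are both left and right semi-model categories. We give a simpler proof of these theorems, and of the saturation and recognition theorems on which they rest, with the same control of presentability ranks. The known proof obtains its factorizations from limit theorems for locally presentable categories and transfer theorems for weak factorization systems. Here they come from the small object argument and one elementary lemma: a map out of a cell complex restricts to almost all of its subcomplexes.
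\end{abstract}

\tableofcontents

\section{Introduction}

Weak model categories were introduced by S.~Henry in \cite{H20}. In \cite{H} he used them to show that Bousfield localization needs no properness assumption: the left and right localizations of an accessible model category exist, and each carries both a left and a right semi-model structure. This note reproves that theorem in its general form, together with the results leading to it. References to \cite{H} use the arXiv numbering.

\begin{itemize}
\item Section~\ref{sec:rec} recognizes semi-model categories among weak model categories \cite[Theorems 3.7 and 3.8]{H}.
\item Section~\ref{sec:sat} constructs the four saturations of an accessible or combinatorial premodel category, without raising its (uncountable) rank \cite[Theorem 4.1]{H}.
\item Section~\ref{sec:loc} constructs left and right localizations \cite[Theorems 7.3 and 7.11]{H} and deduces the main result, Theorem~\ref{th:main}, on localizations of semi-model categories \cite[Theorem 7.18]{H}.
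\item Appendices~\ref{app:cells} and~\ref{app:wfs}, which contain what is new, construct the required weak factorization systems.
\end{itemize}

The difficulty is to produce factorizations. For instance, one must show that the cofibrations which lift against all fibrations between fibrant objects form the left class of a weak factorization system, and this class comes with no generators. In \cite{H} this is done by transferring a system to a category of algebraically fibrant objects, transferring it back, and taking an intersection. That route uses the limit theorem of Bird \cite{Bird}, a theorem of Ad\'amek and Porst on coalgebras \cite{AP}, the monadicity theorem, the description of algebraic weak factorization systems by double categories \cite{BG}, the transfer theorem of Garner, K\k{e}dziorek and Riehl \cite{GKR}, and the pseudopullback theorem of Makkai and Rosick\'y \cite{MR}. The more direct proof of transfer also given in \cite{GKR} still relies on limit theorems, and treats neither ranks nor combinatoriality.

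We use none of these results. Membership in each class that we need is tested by a single lifting problem, which depends accessibly on the map. Solutions of this problem restrict to almost all subcomplexes, so the small solved problems can serve as generators. In the combinatorial case the same restriction lemma cuts each map of the class into small pieces that are again in the class. Apart from standard facts on locally presentable categories \cite{AR}, we quote only the small object arguments of Quillen and Garner (Fact~\ref{fact:soa}) and the basic properties of the homotopy category of a weak model category (Fact~\ref{fact:ho}).

\bigskip

The homotopical arguments of Sections~\ref{sec:rec} to~\ref{sec:loc} are Henry's, condensed and arranged so that one proposition serves both sides. Lemma~\ref{lem:test} adapts an argument of Rosick\'y \cite[Theorem 4.3 and Proposition 5.3]{Ros}; the point added here is that it works for any accessible copointed endofunctor of the arrow category. Rearranging cells as in Appendix~\ref{app:cells} is the idea behind Lurie's good colimits \cite[\S A.1.5]{Lur} and the fat small object argument \cite{MRV}. Closing a set of cells under countably many dependencies goes back to Kaplansky \cite{Kap} and Hill \cite{Hill}, and also underlies \cite{AP,MR}. Cox, Kamsma and Rosick\'y \cite{CKR} characterize cellular generation by the corner maps of almost all restrictions to set-theoretic subuniverses; Lemma~\ref{lem:corner} is an elementary counterpart for subcomplexes.

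Localizations without properness are also constructed by Barwick \cite{Bar} (right localizations of right semi-model categories), by Batanin and White \cite{BW} (left localizations of combinatorial left semi-model categories whose generating cofibrations have cofibrant domains), and by Carmona \cite{Car} (for cellular structures, or given a homotopy idempotent functor). These results do not cover the general accessible case, for which we know of no earlier proof other than \cite{H}.

\section{Preliminaries and terminology}

Throughout, $\kappa$ is an uncountable regular cardinal. A set is \emph{$\kappa$-small} if it has fewer than $\kappa$ elements, and a functor is \emph{$\kappa$-accessible} if it preserves $\kappa$-filtered colimits. We write $\X^\boxslash$ for the class of maps with the right lifting property against $\X$. A \emph{left class} is the left class of a weak factorization system. If $I$ is a small category with a functor to the arrow category $\C^\to$, then $I^\boxplus$ is the class of maps $p$ for which diagonal fillers of all squares $i\to p$ can be chosen naturally in $i\in I$.

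\begin{definition}
A left class $\Lc$ in a locally $\kappa$-presentable category is \emph{$\kappa$-combinatorial} (resp.\ \emph{$\kappa$-accessible}) if $\Lc^\boxslash=I^\boxslash$ for a set $I$ (resp.\ $\Lc^\boxslash=I^\boxplus$ for a small category $I$) of arrows between $\kappa$-presentable objects. It is \emph{combinatorial} (resp.\ \emph{accessible}) if this holds for some $\kappa$.
\end{definition}

Both properties persist when $\kappa$ is increased, and the first implies the second.

\begin{fact}\label{fact:soa}
Let $\C$ be locally $\kappa$-presentable. For a set $I$ of arrows, $I^\boxslash$ is the right class of a weak factorization system, and every left map $A\to B$ is a retract under $A$ of a transfinite composite of pushouts of maps in $I$ \cite[\S 2.1]{Hov}. For a small category $I$ of arrows between $\kappa$-presentable objects, $I^\boxplus$ is the right class of a weak factorization system with a $\kappa$-accessible functorial factorization \cite[Theorem 4.4]{Gar}.
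\end{fact}

As for the rank, Garner's factorization is given by the monad whose algebras are the maps with chosen natural fillers. Their forgetful functor to $\C^\to$ creates $\kappa$-filtered colimits, since the arrows of $I$ are $\kappa$-presentable, so this monad is $\kappa$-accessible.

\begin{definition}
A \emph{premodel category} is a complete and cocomplete category with two left classes $\An\subset\Cof$, the \emph{anodyne cofibrations} and the \emph{cofibrations}. The right classes are the \emph{fibrations} and the \emph{anodyne fibrations} respectively. It is ($\kappa$-)accessible or ($\kappa$-)combinatorial if both left classes are.
\begin{itemize}
\item A cofibration with cofibrant domain, or a fibration with fibrant target, is called \emph{core}. These two classes form the \emph{core} of the structure.
\item A cofibration is \emph{acyclic} if it lifts against all core fibrations. A fibration is \emph{acyclic} if it lifts against all core cofibrations.
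\item The structure is \emph{(core) left saturated} if every (core) acyclic cofibration is anodyne, and \emph{(core) right saturated} if every (core) acyclic fibration is anodyne.
\item An adjunction $F\dashv G$ is \emph{Quillen} if $F$ preserves cofibrations and $G$ preserves fibrations. By adjointness $F$ then preserves anodyne, core and acyclic cofibrations, and dually for $G$.
\end{itemize}
\end{definition}

\begin{definition}
A \emph{strong cylinder} for a core cofibration $A\to B$ is a factorization $B\sqcup_AB\to Z\to B$ of the codiagonal whose first map is a cofibration and restricts to an acyclic cofibration on the first copy of $B$. \emph{Strong path objects} for core fibrations are dual. A premodel category is a \emph{weak model category} if every cofibration from a cofibrant to a fibrant object has a strong cylinder, and every fibration from a cofibrant to a fibrant object has a strong path object. We say that it \emph{has strong cylinders} if $\emptyset\to B$ has one for every cofibrant $B$, and dually that it \emph{has strong path objects}.
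\end{definition}

These three properties depend only on the core. So does the \emph{homotopy category} $\Ho(\C)$ of a weak model category, which is obtained from the full subcategory of objects that are fibrant or cofibrant by inverting the acyclic core cofibrations and fibrations.

\begin{fact}[{\cite[\S2.2 and Proposition 2.4.3]{H20}}]\label{fact:ho}
In a weak model category, a core cofibration or core fibration is acyclic if and only if it is invertible in $\Ho(\C)$. Every arrow of $\Ho(\C)$ is isomorphic to the image of a map between bifibrant objects, hence to that of a core cofibration and to that of a core fibration. A Quillen adjunction $F\dashv G$ induces derived functors, given by $F$ on cofibrant objects and by $G$ on fibrant ones.
\end{fact}

\section{Recognizing semi-model categories}\label{sec:rec}

\begin{definition}
Let $\W$ be a class of maps in a premodel category, and call \emph{trivial} the cofibrations and fibrations in $\W$. Then $\W$ is a \emph{Fresse left semi-model structure} if:
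\begin{enumerate}[label=(\alph*)]
\item $\W$ satisfies $2$-out-of-$3$ and is closed under retracts;
\item every map with cofibrant domain is a cofibration followed by a trivial fibration, and also a trivial cofibration followed by a fibration;
\item a core cofibration lifts against a fibration whenever one of them is trivial.
\end{enumerate}
(The other axioms of \cite[Definition 3.1]{H} hold in any premodel category.) It is a \emph{Spitzweck} left semi-model structure if, in addition, the cofibrations and trivial fibrations form a weak factorization system. \emph{Right} semi-model structures are dual. A premodel category is \emph{two-sided} if it has both a left and a right Spitzweck structure, possibly with different classes $\W$.
\end{definition}

Every Quillen model category is two-sided.

\begin{theorem}\label{th:rec}
A premodel category $\C$ has a Fresse left semi-model structure if and only if it is a core left saturated weak model category with strong cylinders. The structure is then unique, and it is a Spitzweck structure if and only if $\C$ is right saturated. The dual holds for right semi-model structures.
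\end{theorem}

\begin{proof}
Suppose $\W$ is given. By (c), trivial fibrations are acyclic and trivial core cofibrations are anodyne. By (b) and the retract argument, anodyne core cofibrations are trivial, and so are acyclic fibrations with cofibrant domain. Precomposing with a trivial fibration from a cofibrant object shows that all acyclic fibrations are trivial. Let $i\colon A\to B$ be an acyclic core cofibration, and $j\colon B\to B'$ an anodyne cofibration with $B'$ fibrant. Then $ji$ is acyclic with fibrant target, so it is anodyne by the retract argument. Thus $j$ and $ji$ are trivial, and so is $i$. We have shown:
\begin{equation}\label{eq:dagger}
\begin{gathered}
\text{a fibration is trivial iff it is acyclic;}\\
\text{a core cofibration is trivial iff it is acyclic iff it is anodyne.}
\end{gathered}
\end{equation}
This gives core left saturation and the criterion for being Spitzweck. For a core cofibration $A\to B$, factoring $B\sqcup_AB\to B$ as a cofibration followed by an anodyne fibration gives a strong cylinder, by \eqref{eq:dagger} and $2$-out-of-$3$. For a core fibration $X\to Y$ with $X$ cofibrant, factoring $X\to X\times_YX$ as an anodyne cofibration followed by a fibration gives a strong path object in the same way. For uniqueness, precompose a map $f$ with an anodyne fibration from a cofibrant object, and factor the result as a cofibration $i$ followed by an anodyne fibration. Then $f\in\W$ if and only if $i$ is acyclic.

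Conversely, assume the three conditions. Let $p\colon X\to Y$ be an acyclic fibration, and $u,v\colon A\to X$ maps between cofibrant objects with $pu=pv$. We claim that $u=v$ in $\Ho(\C)$. Indeed, lifting against $p$ extends $(u,v)$ to a strong cylinder $Z$ of $A$. The two inclusions $A\to Z$ agree in $\Ho(\C)$, because they have a common retraction and the first is invertible there.

Choose anodyne fibrations $\pi_X\colon QX\to X$ with $QX$ cofibrant, taking $\pi_X=\id$ when $X$ is cofibrant. By the claim, lifting maps through the $\pi_X$ defines a functor $Q\colon\C\to\Ho(\C)$. Let $\W$ be the class of maps it inverts. Then (a) holds, and the second half of \eqref{eq:dagger} follows from Fact~\ref{fact:ho} and saturation. If $p\colon X\to Y$ is an acyclic fibration, then $p\pi_X$ and $\pi_Y$ lift through each other, and by the claim the lifts are inverse in $\Ho(\C)$; so $p\in\W$.

Now let $p\colon X\to Y$ be a fibration in $\W$. Write $p\pi_X=qi$ with $i$ a cofibration and $q$ an anodyne fibration. Then $i$ is a trivial core cofibration, hence anodyne, so there is $w$ with $wi=\pi_X$ and $pw=q$. To lift a core cofibration $A\to B$ against $p$, lift $A\to X$ to $QX$, solve the resulting problem against $q$, and compose with $w$. So $p$ is acyclic. This proves \eqref{eq:dagger}, from which (b) and (c) follow.
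\end{proof}

\section{Saturation}\label{sec:sat}

\begin{theorem}\label{th:sat}
Let $\C$ be a $\kappa$-accessible (resp.\ $\kappa$-combinatorial) premodel category. Its underlying category has $\kappa$-accessible (resp.\ $\kappa$-combinatorial) premodel structures $\Lb\C$, $\Lb^c\C$, $\Rb\C$, $\Rb^c\C$ with the same core as $\C$, such that:
\begin{enumerate}
\item The identity $\C\to\Lb\C$ (resp.\ $\C\to\Lb^c\C$) is the universal left Quillen functor to a left saturated (resp.\ core left saturated) premodel category. The cofibrations, acyclic cofibrations and anodyne fibrations are unchanged.
\item The identity $\Rb\C\to\C$ (resp.\ $\Rb^c\C\to\C$) is the universal left Quillen functor from a right saturated (resp.\ core right saturated) premodel category. The fibrations, acyclic fibrations and anodyne cofibrations are unchanged.
\item Each of the four saturation properties, if it holds in $\C$, holds in all four structures.
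\end{enumerate}
\end{theorem}

We separate the formal part of the proof, which can be dualized, from the existence of factorizations.

\begin{notation}
For a class $\J$ of cofibrations, $\C[\J]$ is the premodel structure, if it exists, with the cofibrations of $\C$ and whose fibrations are the fibrations of $\C$ lying in $\J^\boxslash$. Dually, for a class $\J$ of fibrations, $\C\langle\J\rangle$ has the fibrations of $\C$, and its cofibrations are the cofibrations of $\C$ that lift against $\J$.
\end{notation}

\begin{lemma}\label{lem:formal}
Suppose that $\C[\J]$ exists.
\begin{enumerate}
\item The identity $\C\to\C[\J]$ is left Quillen. A left Quillen functor $F\colon\C\to\D$ is left Quillen on $\C[\J]$ if and only if it sends $\J$ to anodyne cofibrations.
\item If $\C$ is (core) right saturated, so is $\C[\J]$.
\item If the maps in $\J$ are acyclic, $\C[\J]$ has the same core and the same acyclic cofibrations as $\C$.
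\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows by adjointness. For (2), a (core) acyclic fibration of $\C[\J]$ is one of $\C$, and the anodyne fibrations are unchanged. For (3), every core fibration of $\C$ lies in $\J^\boxslash$, so the core fibrations are unchanged.
\end{proof}

\begin{notation}
Fix $\kappa$, and let \emph{admissible} mean either ``$\kappa$-accessible'' throughout or ``$\kappa$-combinatorial'' throughout. Two operations on admissible left classes can be read off from the generators $I$ and $I'$.
\begin{itemize}
\item The class $\Lc\vee\Lc'$ generated by $I\sqcup I'$ is admissible, with right class $\Lc^\boxslash\cap\Lc'^\boxslash$.
\item Let $F\dashv G$ be an adjunction between locally $\kappa$-presentable categories with $G$ $\kappa$-accessible, so that $F$ preserves $\kappa$-presentable objects. The class $F_!\Lc$ generated by $FI$ is admissible, with right class $G^{-1}(\Lc^\boxslash)$.
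\end{itemize}
\end{notation}

We need two more operations. They are constructed in Appendix~\ref{app:wfs}.

\begin{lemma}\label{lem:key}
Let $\C$ be a premodel category, and suppose that $\An$, $\Cof$ and a third left class $\Lc$ are admissible.
\begin{enumerate}
\item If $\Lc\subset\Cof$, there is an admissible left class $\Lc^c$ whose right class consists of the maps that lift against all maps in $\Lc$ with cofibrant domain.
\item If $\An\subset\Lc$, the cofibrations that lift against all maps in $\Lc^\boxslash$ with fibrant target form an admissible left class $\overline{\Lc}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:sat}]
By definition, $\overline{\An}$ is the class of acyclic cofibrations, and $(\An\vee\Cof^c)^\boxslash$ is the class of acyclic fibrations. Define four structures by their admissible left classes:
\[
\begin{array}{c|c|c|l}
 &\text{cofibrations}&\text{anodyne cofibrations}&\text{description}\\ \hline
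\Lb\C&\Cof&\overline{\An}\rule{0pt}{12pt}&\C[\text{acyclic cofibrations}]\\
\Lb^c\C&\Cof&\An\vee(\overline{\An})^c&\C[\text{core acyclic cofibrations}]\\
\Rb\C&\An\vee\Cof^c&\An&\C\langle\text{acyclic fibrations}\rangle\\
\Rb^c\C&\overline{\An\vee\Cof^c}&\An&\C\langle\text{core acyclic fibrations}\rangle
\end{array}
\]
By Lemma~\ref{lem:formal}(3), the first two have the same core and acyclic cofibrations as $\C$. Their anodyne cofibrations include those of $\C$, so they have the stated saturation and keep any left saturation property of $\C$. They keep the right saturation properties by Lemma~\ref{lem:formal}(2). They are universal by Lemma~\ref{lem:formal}(1), since left Quillen functors preserve (core) acyclic cofibrations. The dual lemma treats the last two.
\end{proof}

\section{Left and right Bousfield localizations}\label{sec:loc}

\begin{notation}\label{not:nabla}
Let $j\colon A\to B$ be a core cofibration in a weak model category. We write $\nabla j$ for any cofibration $(\iota_0,\iota_1)\colon B\sqcup_AB\to Z$ with $\iota_0$ acyclic. One exists: take an anodyne cofibration $B\to B'$ with $B'$ fibrant, and restrict a strong cylinder of $A\to B'$ to $B\sqcup_AB$.

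If $F$ is a left Quillen functor to a weak model category and $Fj$ is acyclic, then so is $F\nabla j$. Indeed, $F\iota_0$ is acyclic and is the composite of a pushout of $Fj$ with $F\nabla j$, so Fact~\ref{fact:ho} applies.
\end{notation}

\begin{prop}\label{prop:loc}
Let $\C$ be a weak model category, and $\J$ a class of core cofibrations which contains some $\nabla j$ for each $j\in\J$. Suppose that $\C[\J]$ exists.
\begin{enumerate}
\item A map between fibrant objects of $\C[\J]$ is a fibration in $\C[\J]$ if and only if it is one in $\C$.
\item $\C[\J]$ is a weak model category. It has strong cylinders if $\C$ does, and strong path objects if $\C$ does.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $p\colon X\to Y$ be a fibration of $\C$ between fibrant objects of $\C[\J]$, and $(u,v)$ a square from $j\colon A\to B$ in $\J$ to $p$. Extend $u$ along $j$ to $l\colon B\to X$. Extend $(pl,v)$ along $\nabla j\in\J$ to $h\colon Z\to Y$. As $\iota_0$ is acyclic in $\C$, there is $k\colon Z\to X$ with $k\iota_0=l$ and $pk=h$. Then $k\iota_1$ fills the square.

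(2) Strong cylinders of $\C$ remain strong cylinders in $\C[\J]$. Let $X\to Y$ be a core fibration of $\C[\J]$ with a strong path object $P$ in $\C$. The acyclic fibration $P\to X$ lies in $\J^\boxslash$, so it is an acyclic fibration of $\C[\J]$, and $P$ is fibrant there. So is $X\times_YX$, and by (1) the map $P\to X\times_YX$ is a fibration of $\C[\J]$. Thus $P$ remains a strong path object.
\end{proof}

\begin{theorem}\label{th:left}
Let $\C$ be an accessible (resp.\ combinatorial) weak model category and $S$ a set of arrows of $\Ho(\C)$. There is an accessible (resp.\ combinatorial) weak model structure $\Lb^c_S\C$ on the same category such that:
\begin{enumerate}
\item $\Lb^c_S\C$ is core left saturated, the identity $\C\to\Lb^c_S\C$ is left Quillen, and its derived functor inverts $S$.
\item A left Quillen functor from $\C$ to a core left saturated weak model category, whose derived functor inverts $S$, is left Quillen on $\Lb^c_S\C$.
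\item $\Lb^c_S\C$ has the cofibrations of $\C$. A map between its fibrant objects is a fibration if and only if it is one in $\C$.
\end{enumerate}
The same holds for $\Lb_S\C=\Lb\Lb^c_S\C$, with ``left saturated'' in place of ``core left saturated''.
\end{theorem}

\begin{proof}
Represent each element of $S$ by a core cofibration, and close the resulting set under a choice of $\nabla$ to get a set $\J$. For large $\kappa$, the classes $\An$, $\Cof$ and the left class generated by $\J$ are all admissible. Taking a join shows that $\C[\J]$ exists and has admissible left classes. Put $\Lb^c_S\C=\Lb^c(\C[\J])$. It has the same core as $\C[\J]$, so Proposition~\ref{prop:loc} shows that it is a weak model category satisfying (3). The maps in $\J$ are anodyne in it, which gives (1).

A functor as in (2) sends $\J$ to acyclic core cofibrations by~\ref{not:nabla}, hence to anodyne ones. It is therefore left Quillen on $\C[\J]$ by Lemma~\ref{lem:formal}(1), and on $\Lb^c_S\C$ by Theorem~\ref{th:sat}. The last assertion follows from Theorem~\ref{th:sat} as well.
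\end{proof}

\begin{definition}
Let $G\colon\C\to\D$ be a $\kappa$-accessible right Quillen functor between $\kappa$-accessible (resp.\ $\kappa$-combinatorial) weak model categories. The class of arrows of $\Ho(\C)$ inverted by its derived functor is called a \emph{$\kappa$-accessible} (resp.\ \emph{$\kappa$-combinatorial}) \emph{right localizer}.
\end{definition}

\begin{theorem}\label{th:right}
Let $S$ be a $\kappa$-accessible (resp.\ $\kappa$-combinatorial) right localizer on $\C$. There is a $\kappa$-accessible (resp.\ $\kappa$-combinatorial) weak model structure $\Rb^c_S\C$ on the same category such that:
\begin{enumerate}
\item $\Rb^c_S\C$ is core right saturated, the identity $\C\to\Rb^c_S\C$ is right Quillen, and its derived functor inverts exactly the arrows in $S$.
\item A right Quillen functor from $\C$ to a core right saturated weak model category, whose derived functor inverts $S$, is right Quillen on $\Rb^c_S\C$.
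\item $\Rb^c_S\C$ has the fibrations of $\C$. A map between its cofibrant objects is a cofibration if and only if it is one in $\C$.
\end{enumerate}
The same holds for $\Rb_S\C=\Rb\Rb^c_S\C$, with ``right saturated'' in place of ``core right saturated''.
\end{theorem}

\begin{proof}
Let $G\colon\C\to\D$ define $S$, and let $F$ be its left adjoint. Let $\J$ be the class of core fibrations $p$ with $Gp$ acyclic; these are the core fibrations that represent arrows in $S$. They are also the maps with fibrant target in the right class of $\An\vee F_!(\Cof_\D^{\,c})$. So $\Rb^c_S\C=\C\langle\J\rangle$ exists, with the admissible class
\[
\overline{\An\vee F_!(\Cof_\D^{\,c})}
\]
as its cofibrations. By the duals of~\ref{not:nabla} and Proposition~\ref{prop:loc}, it is a weak model category satisfying (3). The dual of Lemma~\ref{lem:formal}(1) gives (2).

For (1), the maps in $\J$ are anodyne fibrations of $\C\langle\J\rangle$, so it suffices to show that every acyclic core fibration $p$ of $\C\langle\J\rangle$ lies in $\J$. By adjointness, $F$ sends core cofibrations of $\D$ to cofibrations of $\C\langle\J\rangle$. In particular it sends cofibrant objects to cofibrant objects, so these images are core cofibrations, and $p$ lifts against them. Hence $Gp$ is acyclic. The last assertion follows from Theorem~\ref{th:sat}.
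\end{proof}

\begin{theorem}\label{th:main}
Let $\C$ be an accessible weak model category. Consider its localizations at any $S$ as in Theorem~\ref{th:left} or Theorem~\ref{th:right}. In Spitzweck's sense:
\begin{enumerate}
\item If $\C$ is a left semi-model category, so are $\Lb^c_S\C$, $\Lb_S\C$ and $\Rb_S\C$.
\item If $\C$ is a right semi-model category, so are $\Rb^c_S\C$, $\Rb_S\C$ and $\Lb_S\C$.
\item If $\C$ is two-sided, for instance a Quillen model category, then $\Lb_S\C$ and $\Rb_S\C$ are two-sided.
\end{enumerate}
In Fresse's sense, (1) and (2) hold for all four localizations.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:loc}, Lemma~\ref{lem:formal}(2) and Theorem~\ref{th:sat}, both left localizations inherit from $\C$ each of the following properties: strong cylinders, strong path objects, right saturation, core right saturation. Both are core left saturated weak model categories, and $\Lb_S\C$ is left saturated. The dual statements hold for the right localizations. Now apply Theorem~\ref{th:rec}.
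\end{proof}

\appendix

\section{Subcomplexes in locally $\kappa$-presentable categories}\label{app:cells}

We work in a locally $\kappa$-presentable category. A \emph{complex} is an object $X$ built from $\emptyset$ by attaching a well-ordered set of \emph{cells} $c\colon U_c\to V_c$, one at a time, with $U_c$ and $V_c$ $\kappa$-presentable. Every object $Y$ can be presented as a complex. Indeed, the small object argument for all maps between $\kappa$-presentable objects gives a complex $X$ and a map $X\to Y$ that lifts against all $\emptyset\to U$ and $U\sqcup U\to U$ with $U$ $\kappa$-presentable, and such a map is invertible.

\begin{construction}
By induction on the cells of a complex $X$, we choose for each $c$ a $\kappa$-small \emph{stable} set $s(c)$ of earlier cells, and a factorization $a_c\colon U_c\to X_{s(c)}$ of its attaching map. Here a set $N$ of cells is stable if $s(c)\subset N$ for all $c\in N$, and $X_N$ is obtained by attaching only the cells of $N$, in order, along the maps $a_c$. Thus a map $X_N\to Z$ is a family $(\varphi_c\colon V_c\to Z)_{c\in N}$ satisfying
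\begin{equation}\label{eq:cells}
\varphi_c|_{U_c}=(\varphi_{c'})_{c'\in s(c)}\circ a_c\qquad(c\in N).
\end{equation}
For stable sets, this description shows that:
\begin{itemize}
\item $N\mapsto X_N$ is a functor which takes directed unions to colimits, and $X_N$ is $\kappa$-presentable when $N$ is $\kappa$-small;
\item $X_{M\cup N}=X_M\sqcup_{X_{M\cap N}}X_N$;
\item for $M\subset N$, the map $X_M\to X_N$ attaches the cells of $N\setminus M$.
\end{itemize}
In particular, the part of $X$ preceding a cell $c$ is the $\kappa$-directed colimit of its subcomplexes $X_N$ with $N$ $\kappa$-small. The attaching map of $c$ factors through one of them, so the induction continues.
\end{construction}

\begin{notation}
Each argument below involves finitely many complexes. Let $H$ be the set of all their cells. For $N\subset H$, we form $X_N$ from those cells of $X$ that lie in $N$, so that $X_H=X$.

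Given a function $d$ from $H$ to its $\kappa$-small subsets, call $N\subset H$ \emph{closed} if $d(c)\subset N$ for all $c\in N$. Closed sets include $\emptyset$ and $H$, and are preserved by unions and intersections. Since $\kappa$ is regular and uncountable, every $\kappa$-small set lies in a $\kappa$-small closed set. A statement holds for \emph{almost all} $N$ (or $M\subset N$) if, for some $d$, it holds for all closed $N$ (or $M\subset N$). Finitely many such statements can be combined by taking the union of the functions $d$.

A \emph{family} is a functor $N\mapsto Z_N$, defined for almost all $N$, which takes $\kappa$-directed unions to colimits. Examples are $X_N$, and $T(X_N)$ for a $\kappa$-accessible functor $T$.
\end{notation}

\begin{lemma}[Restriction]\label{lem:restrict}
Let $X$ be a complex and $Z$ a family. Every map $f\colon X\to Z_H$ is the component at $H$ of a natural transformation $f_N\colon X_N\to Z_N$ defined for almost all $N$. Any two such transformations agree for almost all $N$.
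\end{lemma}

\begin{proof}
Fix $d$ such that $X_N$ and $Z_N$ are defined for closed $N$. Then $Z_H$ is the $\kappa$-directed colimit of the $Z_D$ with $D$ $\kappa$-small and closed. By induction on the cells $c$ of $X$, we choose such a set $D(c)$, containing $D(c')$ for all $c'\in s(c)$, and a lift $\varphi_c\colon V_c\to Z_{D(c)}$ of $f|_{V_c}$ for which \eqref{eq:cells} holds in $Z_{D(c)}$. A lift exists because $V_c$ is $\kappa$-presentable. The two sides of \eqref{eq:cells} agree in $Z_H$ and $U_c$ is $\kappa$-presentable, so they agree after enlarging $D(c)$. For every closed $N$ containing $D(c)$ whenever it contains $c$, the $\varphi_c$ assemble into $f_N$, naturally in $N$.

Given two transformations, take $d$ so that both are defined on closed sets. They agree on $V_c$ in $Z_H$, hence in $Z_{D(c)}$ for some $\kappa$-small closed $D(c)\ni c$. So they agree at every closed $N$ containing $D(c)$ whenever it contains $c$.
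\end{proof}

By the uniqueness clause, a finite commutative diagram of complexes restricts to a commutative diagram for almost all $N$. For a map of complexes $f\colon A\to B$ and almost all $M\subset N$, we obtain a \emph{corner map}
\[
f_{M,N}\colon B_M\sqcup_{A_M}A_N\longrightarrow B_N .
\]
Note that $f_{\emptyset,N}=f_N$.

\begin{lemma}\label{lem:corner}
Let $f\colon A\to B$ be a map of complexes.
\begin{enumerate}
\item If $f$ lies in a $\kappa$-combinatorial left class, then so does $f_{M,N}$ for almost all $M\subset N$.
\item If $f_{M,N}$ lies in a class $\X$ for almost all $M\subset N$, then $f$ is a transfinite composite of pushouts of maps in $\X$ between $\kappa$-presentable objects.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $f$ is a retract under $A$ of a map $g\colon A\to X$ that attaches generators of the class. Regard $X$ as a complex whose first cells are those of $A$, with the same $s(c)$ and $a_c$, and include its cells in $H$. Then $g_{M,N}$ is the inclusion of subcomplexes that attaches the remaining cells of $X$ lying in $N\setminus M$, so it is in the class. Restricting the retraction shows that $f_{M,N}$ is a retract of $g_{M,N}$ for almost all $M\subset N$.

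(2) Fix $d$ witnessing the hypothesis. Enumerate the $\kappa$-small closed sets as $(N_\alpha)_{\alpha<\theta}$ and put $H_\alpha=\bigcup_{\beta<\alpha}N_\beta$. The objects $P_\alpha=B_{H_\alpha}\sqcup_{A_{H_\alpha}}A$ form a continuous chain from $P_0=A$ to $P_\theta=B$, with composite $f$. Put $N=N_\alpha$ and $M=H_\alpha\cap N$. Since $B_{H_{\alpha+1}}=B_{H_\alpha}\sqcup_{B_M}B_N$, and likewise for $A$, a map out of $P_{\alpha+1}$ is a pair of maps out of $P_\alpha$ and $B_N$ that agree on $B_M$ and on $A_N$. So $P_\alpha\to P_{\alpha+1}$ is a pushout of $f_{M,N}$.
\end{proof}

\section{Constructing accessible and combinatorial weak factorization systems}\label{app:wfs}

\begin{lemma}\label{lem:test}
Let $\C$ be locally $\kappa$-presentable, $T\colon\C^\to\to\C^\to$ a $\kappa$-accessible functor, and $\varepsilon\colon T\to\id$ a natural transformation. There is a $\kappa$-accessible weak factorization system on $\C$ such that:
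\begin{itemize}
\item its left class contains every $f$ for which $\varepsilon_f$ has a section in $\C^\to$;
\item its right class contains every $f$ for which the square $\varepsilon_f$ has a diagonal filler.
\end{itemize}
\end{lemma}

\begin{proof}
The category $\C^\to$ is locally $\kappa$-presentable, and its $\kappa$-presentable objects are the arrows between $\kappa$-presentable objects. Let $I$ be the essentially small category of pairs $(i,\sigma)$, where $i$ is such an arrow and $\sigma\colon i\to Ti$ is a section of $\varepsilon_i$; morphisms are squares commuting with the sections. Take the weak factorization system with right class $I^\boxplus$.

Suppose $\varepsilon_f$ has a filler. For $(i,\sigma)\in I$, any square $\varphi\colon i\to f$ equals $\varepsilon_f\circ(T\varphi\circ\sigma)$. Precomposing the filler with $T\varphi\circ\sigma$ fills $\varphi$, naturally in $(i,\sigma)$. So $f\in I^\boxplus$.

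Suppose $\varepsilon_f$ has a section $\sigma$. Present $f$ as a complex in $\C^\to$, with subcomplexes $f_N$. By Lemma~\ref{lem:restrict}, for almost all $N$ the map $\sigma$ restricts to natural maps $\sigma_N\colon f_N\to T(f_N)$ with $\varepsilon\sigma_N=\id$. For $N$ $\kappa$-small and closed, the pairs $(f_N,\sigma_N)$ form a diagram in $I$ whose colimit in $\C^\to$ is $f$. Given a square from $f$ to a map in $I^\boxplus$, the natural fillers for the $f_N$ are compatible, so they induce a filler for $f$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}, accessible case]
Choose $\kappa$-accessible functorial factorizations for $\Cof$, $\An$ and $\Lc$. They give $\kappa$-accessible cofibrant and fibrant replacements $\pi_X\colon QX\to X$ and $\eta_Y\colon Y\to RY$. Let $f\colon X\to Y$ be any map.

(1) Let $\X$ be the class of maps in $\Lc$ with cofibrant domain. Factor $f\pi_X$ as $Tf\colon QX\to E$ in $\Lc$ followed by $r\colon E\to Y$ in $\Lc^\boxslash$, and put $\varepsilon_f=(\pi_X,r)$.

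If $f\in\X$, then $\pi_X$ has a section $a$, and lifting $f$ against $r$ gives $b$ with $bf=Tf\circ a$ and $rb=\id$. So $(a,b)$ is a section of $\varepsilon_f$. If $f\in\X^\boxslash$, then $\varepsilon_f$ has a filler because $Tf\in\X$. The system given by Lemma~\ref{lem:test} thus has $\X$ in its left class and $\X^\boxslash$ in its right class. Its right class is therefore exactly $\X^\boxslash$.

(2) Let $\mathcal P$ consist of the anodyne fibrations and the maps in $\Lc^\boxslash$ with fibrant target, so that $\overline\Lc$ is the class of maps lifting against $\mathcal P$. Factor $f$ using $\Cof$, and $\eta_Yf$ using $\Lc$:
\[
X\xrightarrow{\ k\ }E\xrightarrow{\ q\ }Y,\qquad X\xrightarrow{\ l\ }E'\xrightarrow{\ r\ }RY .
\]
Put $Tf=(k,l)\colon X\to E\times_{RY}E'$ and $\varepsilon_f=(\id_X,q\circ\mathrm{pr}_E)$. The functor $T$ is $\kappa$-accessible because pullbacks commute with $\kappa$-filtered colimits.

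If $f\in\overline\Lc$, then $f$ lifts against $q,r\in\mathcal P$. This gives maps $Y\to E$ and $Y\to E'$ under $X$, lying over $\id_Y$ and $\eta_Y$, which together form a section of $\varepsilon_f$.

If $f$ is an anodyne fibration, lifting $k$ against $f$ gives $w\colon E\to X$ with $wk=\id$ and $fw=q$, and $w\circ\mathrm{pr}_E$ fills $\varepsilon_f$. If $f\in\Lc^\boxslash$ and $Y$ is fibrant, choose a retraction $\rho$ of $\eta_Y$. Lifting $l$ against $f$ gives $w\colon E'\to X$ with $wl=\id$ and $fw=\rho r$. Then $w\circ\mathrm{pr}_{E'}$ fills $\varepsilon_f$, since $\rho r\circ\mathrm{pr}_{E'}=\rho\eta_Yq\circ\mathrm{pr}_E=q\circ\mathrm{pr}_E$.

The system given by Lemma~\ref{lem:test} thus has $\overline\Lc$ in its left class and $\mathcal P$ in its right class. Its left class is therefore exactly $\overline\Lc$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}, combinatorial case]
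Let $\X$ be the class of maps in $\Lc$ with cofibrant domain in case (1), and $\overline\Lc$ in case (2). Take $f\colon A\to B$ in $\X$ and present $A$ and $B$ as complexes. We show that $f_{M,N}\in\X$ for almost all $M\subset N$. By Lemma~\ref{lem:corner}(2), the maps in $\X$ between $\kappa$-presentable objects then have the same right class as $\X$. They generate the required system; in case (2) its left class is $\X$, because $\X$ is defined by a left lifting property.

(1) By Lemma~\ref{lem:corner}(1), for almost all $M\subset N$ the object $A_N$ is cofibrant, and $f_M$ and $f_{M,N}$ lie in $\Lc$. The map from $A_N$ to the domain of $f_{M,N}$ is a pushout of the cofibration $f_M$. So this domain is cofibrant.

(2) We first show that a cofibration $f\colon A\to B$ lies in $\overline\Lc$ if and only if $jf\in\Lc$ for some anodyne cofibration $j\colon B\to B'$.

Suppose $j$ exists, and consider a square from $f$ to a map in $\Lc^\boxslash$ with fibrant target. Extend its bottom map along $j$, solve the resulting problem for $jf$, and restrict the solution to $B$. Conversely, let $f\in\overline\Lc$, take any anodyne $j$ with $B'$ fibrant, and write $jf=rl$ with $l\in\Lc$ and $r\in\Lc^\boxslash$. Lifting first $f$ and then $j\in\Lc$ against $r$ gives a section of $r$ under $A$. So $jf$ is a retract of $l$.

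Now let $f\in\overline\Lc$, choose such a $j$, present $B'$ as a complex, and put $g=jf$. By Lemmas~\ref{lem:restrict} and~\ref{lem:corner}(1), for almost all $M\subset N$ we have $g_N=j_Nf_N$ and
\[
f_{M,N}\in\Cof,\qquad j_M,\,j_N\in\An,\qquad g_{M,N}\in\Lc .
\]
The composite $j_Nf_{M,N}$ factors as
\[
B_M\sqcup_{A_M}A_N\longrightarrow B'_M\sqcup_{A_M}A_N\xrightarrow{\ g_{M,N}\ }B'_N ,
\]
where the first map is a pushout of $j_M\in\An\subset\Lc$. So $j_Nf_{M,N}\in\Lc$, and $f_{M,N}\in\overline\Lc$ by the criterion above.
\end{proof}

\end{document}
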